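# A Growth Law for Optimized Beams in Weak Complex Non-$\mathcal{PT}$-Symmetric Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asymmetric complex potentials whose imaginary part is nearly proportional to the derivative of the real part support beams that almost solve the stationary nonlinear Schrödinger equation. In simulations, these optimized beams slowly gain or lose power. For one-dimensional potentials of small strength $\varepsilon$, we prove that such a beam stays close to a trapped soliton whose amplitude obeys an explicit scalar equation in the slow time $\varepsilon^2t$. The result holds up to times of order $\varepsilon^{-2}\log(1/\varepsilon)$, and so describes changes of power of order one. The same function that drives the amplitude gives the minimal residual, the initial growth rate and the location of exact solitons. For skewed wells we determine its sign.

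## 1 Introduction

Solitons of the nonlinear Schrödinger (NLS) equation with gain and loss are typically isolated. Continuous families occur in $\mathcal{PT}$-symmetric potentials [1, 2] and in Wadati potentials [3, 4]. Kominis [5] singled out a further class, with imaginary part $W$ proportional to the derivative of the real part $V$. In this class, power balance and momentum balance reduce to one condition.

Cuevas-Maraver, Kevrekidis, Frantzeskakis and Kominis [6] studied this class and its detunings numerically. They minimized the residual of the stationary equation and found it small but nonzero, except near a critical value of the detuning. The minimizers, called optimized beams, slowly grew or decayed, with an initial rate correlated with the residual.

A first-order Melnikov analysis followed in [7]. The work closest to ours is that of Zezyulin, Slobodyanyuk and Alfimov [8]. They found by formal expansion that the stationary problem is obstructed at order $\varepsilon^2$, derived an approximate conservation law, and simulated the resulting pseudo-modes. A recent numerical and variational study is [9].

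None of these works determines the evolution of the beam over the time $\varepsilon^{-2}$ on which its power changes appreciably. Rigorous modulation theory for real potentials [10, 11] controls the radiation by energy conservation. With gain present, that argument loses a factor $e^{C\varepsilon t}$ and stops at $t\sim\varepsilon^{-1}\log(1/\varepsilon)$, when the power has hardly moved. The beam also oscillates in its trap, and an amplification of this oscillation at rate $\varepsilon$ would destroy it just as early.

Here we show that both the radiation and the oscillation grow at most like $e^{C\varepsilon^2t}$, and we deduce the law governing the power. This is Theorem 2, our main result. Theorem 1 turns the numerical diagnostics of [6] into formulas. It shows in particular that the initial growth rate measured there is smaller than the long-time rate by an explicit factor.

Section 2 introduces the model. Section 3 treats the stationary states and their dynamics. Section 4 applies the results to the two one-dimensional potentials of [6], and Section 5 lists open questions. The radiation estimate is proved in the Appendix.

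## 2 The model and the drift function

We consider
$$
i\psi_t=-\psi_{xx}+\varepsilon\,[V(x)+iW(x)]\psi-|\psi|^2\psi,\qquad W=kV'+\varepsilon B. \tag{1}
$$
Here $k\ne0$ is fixed and $\varepsilon>0$ is small. The functions $V'$ and $B$ are real and belong to the Schwartz space $\mathcal S$. The detuning $B$ may depend smoothly on $\varepsilon$, and the limits $V(\pm\infty)$ may differ.

Write (1) as $\psi_t=\mathcal N(\psi)$. The residual of the stationary equation with propagation constant $\mu$ is
$$
F[u]=\mu u-u_{xx}+\varepsilon(V+iW)u-|u|^2u,\qquad\text{so that}\qquad -iF[u]=\mathcal N(u)-i\mu u .
$$
We use the real inner product $(f,g)=\operatorname{Re}\int f\bar g\,dx$, with norm $\|\cdot\|$. The power is $N=\|\psi\|^2$.

For $\varepsilon=0$ the solitons are $R_{\eta,y}=\sqrt2\,\eta\operatorname{sech}\eta(x-y)$, with $\mu=\eta^2$ and $N=4\eta$. Define the average and the effective potential by
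$$
\langle f\rangle=\frac\eta2\int f(x)\operatorname{sech}^2\eta(x-y)\,dx,\qquad \mathcal V(\eta,y)=\langle V\rangle .
$$
Then $\mathcal V_y=\langle V'\rangle$ and $\eta\mathcal V_\eta=-\langle(x-y)V'\rangle$.

We assume that the soliton is trapped. That is, on a neighborhood of a compact interval $I\subset(0,\infty)$ there is a smooth function $Y$ with
$$
\mathcal V_y(\eta,Y(\eta))=0,\qquad \mathcal V_{yy}(\eta,Y(\eta))>0 . \tag{2}
$$
Put $R_\eta=R_{\eta,Y(\eta)}$. The *drift function* is
$$
D(\eta)=\langle B\rangle-2k^3\langle VV'\rangle\qquad\text{at } y=Y(\eta),\ \varepsilon=0 . \tag{3}
$$

It arises from a balance law. Let $\Gamma=kV+\varepsilon\int_0^xB$, so that $\Gamma'=W$, and let $j=\operatorname{Im}\bar\psi\psi_x$. Equation (1) gives
$$
\partial_t|\psi|^2=-2j_x+2\varepsilon W|\psi|^2,\qquad \frac d{dt}\int j=\varepsilon\int(2Wj-V'|\psi|^2).
$$
Hence the derivative of $N+2k\int j-2k\varepsilon\int\Gamma|\psi|^2$ is $2\varepsilon^2\int(B-2k\Gamma W)|\psi|^2$. For $B=0$ this is the approximate conservation law of [8].

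Half the gradient of this functional is $n[u]=u-2iku_x-2k\varepsilon\Gamma u$. For $u\in H^2$ the same computation reads
$$
(n[u],iu)=0,\qquad (n[u],\mathcal N(u))=\varepsilon^2\int(B-2k\Gamma W)|u|^2dx .
$$
In particular,
$$
(n[u],\mathcal N(u))=4\eta\,\varepsilon^2D(\eta)+O(\varepsilon^3)\qquad\text{if }\|u-R_\eta\|_{H^1}=O(\varepsilon). \tag{4}
$$
For such $u$ we have $n[u]=n_\eta+O(\varepsilon)$ in $L^2$, where
$$
n_\eta=R_\eta-2ik\,\partial_xR_\eta,\qquad \|n_\eta\|^2=4\eta\,m(\eta),\qquad m(\eta)=1+\tfrac43k^2\eta^2 .
$$

Throughout, $a\lesssim b$ means $a\le Cb$ with $C$ independent of $\varepsilon$ and $t$. All estimates are uniform over $I$.

## 3 Analytical results

### 3.1 Reduced equations

Let $p=(\eta,\xi,y)$ range over a compact set, and put $R=R_{\eta,y}$ and $S=e^{i\xi(x-y)}R$. In the frame of the moving soliton, the linearized operator is
$$
\mathcal L_pr=i\big(r_{xx}+2|S|^2r+S^2\bar r\big)-i(\eta^2+\xi^2)r+2\xi r_x .
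$$
Multiplication by $e^{i\xi(x-y)}$ conjugates it to the case $\xi=0$, where
$$
\mathcal L_p(r_1+ir_2)=L_-r_2-iL_+r_1,\qquad L_-=L_0-R^2,\quad L_+=L_0-3R^2,\quad L_0=\eta^2-\partial_x^2 .
$$
Define
$$
\mathcal E_p=e^{i\xi(x-y)}\operatorname{span}_{\mathbb R}\{R,\ (x-y)R,\ iR_x,\ i\partial_\eta R\}.
$$

We use the following standard facts [12]. The kernels of $L_-$ and $L_+$ are spanned by $R$ and $R_x$, and $L_-(xR)=-2R_x$, $L_+\partial_\eta R=-2\eta R$. Consequently $\mathcal L_p$ preserves $\mathcal E_p^\perp$, and
$$
\Lambda_p(\varphi,\omega,f)=\mathcal L_p\varphi-i\omega S-\partial_pS\cdot f
$$
is an isomorphism from $(H^2\cap\mathcal E_p^\perp)\times\mathbb R\times\mathbb R^3$ onto $L^2$. The same holds with $\mathcal S$ in place of both $H^2$ and $L^2$. The inverse is then smooth in $p$, because $p$ enters through scaling, translation and modulation.

**Lemma 1.** *There are $\varphi\in\mathcal S$, $\Omega\in\mathbb R$ and $X=(X_\eta,X_\xi,X_y)$, smooth in $(p,\varepsilon)$, such that $\Phi=S+\varepsilon\varphi$ satisfies*
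$$
\mathcal N(\Phi)=i\Omega\Phi+\partial_p\Phi\cdot X+\varrho,\qquad \varrho=O(\varepsilon^4+\varepsilon\xi^6)\ \text{in }\mathcal S. \tag{5}
$$
*Moreover $\Omega=\eta^2+\xi^2+O(\varepsilon)$ and*
$$
X_\eta=2\varepsilon k\eta\mathcal V_y+O(\varepsilon^2),\quad X_\xi=-\varepsilon\mathcal V_y+O(\varepsilon^2),\quad X_y=2\xi-2\varepsilon k\eta\mathcal V_\eta+O(\varepsilon^2). \tag{6}
$$

*Proof.* Put $\Omega=\eta^2+\xi^2+\varepsilon\omega$, $X=(0,0,2\xi)+\varepsilon f$ and $Z=(\varphi,\omega,f)$. Equation (5) with $\varrho=0$ is equivalent to
$$
\Lambda_pZ=i(V+iW)S+\mathcal B(Z),\qquad \mathcal B(Z)=2\xi(\partial_x+\partial_y)\varphi+\varepsilon\mathcal P .
$$
Here $\mathcal P$ is a polynomial in $\varphi,\bar\varphi,\partial_p\varphi,\omega,f$ with smooth coefficients and values in $\mathcal S$. Starting from $Z_0=0$, define $\Lambda_pZ_{l+1}=i(V+iW)S+\mathcal B(Z_l)$.

Say that a function has order $l$ if it is a finite sum of smooth functions multiplied by monomials $\xi^a\varepsilon^b$ with $a+2b\ge l$. A derivative $\partial_p$ lowers the order by at most one, and $\partial_x$, $\partial_y$ do not lower it. So $\mathcal B$ raises the order of differences by one, and $Z_{l+1}-Z_l$ has order $l$. Taking $Z=Z_6$ gives (5) with $\varrho=\varepsilon\Lambda_p(Z_6-Z_7)$.

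The basis of $\mathcal E_p$ depends on $x$ and $y$ only through $x-y$. Therefore $\partial_x+\partial_y$ preserves orthogonality to $\mathcal E_p$. At $\varepsilon=0$ it follows that
$$
i\omega S+\partial_pS\cdot f+i(V+iW)S\perp\mathcal E_p .
$$
Pairing with the first three basis vectors gives $f_\eta=2\eta\langle W\rangle$, $f_y=2\langle(x-y)W\rangle$ and $f_\xi=-\langle V'\rangle$. Since $W=kV'$ at $\varepsilon=0$, this is (6). ∎

We now replace $\eta$ by $\nu=\eta e^{2k\xi}$, which is the invariant of the particle model of [5]. In the coordinates $(\nu,\xi,y)$, the field (6) becomes
$$
X_\nu=\varepsilon^2g,\qquad X_\xi=-H_y,\qquad X_y=H_\xi+\varepsilon^2h,\qquad H=\xi^2+\varepsilon H_1 . \tag{7}
$$
The functions $g,h,H_1$ are smooth, and $H_1=\mathcal V(\nu e^{-2k\xi},y)+O(\varepsilon)$. We have absorbed the $O(\varepsilon^2)$ part of $X_\xi$ into $H$ by integrating it in $y$. Thus the motion in the trap is Hamiltonian up to order $\varepsilon^2$.

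Next we construct an almost invariant curve. Let $\xi_0(\nu)=\varepsilon k\nu\mathcal V_\eta(\nu,Y(\nu))$, and consider the equations
$$
\varepsilon^{-1}\big(X_\xi-\xi_0'X_\nu\big)=0,\qquad X_y-Y'X_\nu=0 . \tag{8}
$$
At $\varepsilon=0$ they have the solution $(\xi,y)=(0,Y(\nu))$, which is nondegenerate by (2). The implicit function theorem gives a solution
$$
\xi_*(\nu)=\xi_0(\nu)+O(\varepsilon^2),\qquad y_*(\nu)=Y(\nu)+O(\varepsilon),
$$
and these estimates also hold for the $\nu$-derivatives.

On this curve $X=O(\varepsilon^2)$ and $\Phi=R_\nu+O(\varepsilon)$. The pairings of $n_\nu$ with $\partial_\eta S$, $\partial_\xi S$, $\partial_yS$ equal $2$, $4k\nu$, $0$, up to $O(\varepsilon)$. So (5) gives $(n[\Phi],\mathcal N(\Phi))=2X_\nu+O(\varepsilon^3)$. Comparing with (4), and using the smoothness of $g$, we obtain
$$
X_\nu=\varepsilon^2\big[\,2\nu D(\nu)+O(\varepsilon+|\xi|+|y-Y(\nu)|)\,\big]. \tag{9}
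$$

Finally, by the implicit function theorem, every function near the orbit $\{e^{i\theta}R_\eta\}$ has a locally unique decomposition
$$
e^{i\theta}\big(\Phi(p)+r\big),\qquad r\perp\mathcal E_p . \tag{10}
$$
The parameters $(\theta,p)$ depend smoothly on the function, uniformly in $\varepsilon$.

### 3.2 Stationary states

Let $\eta_0\in I$ and $\mu=\eta_0^2$. Fix a small $a>0$, independent of $\varepsilon$, and let
$$
\mathcal U=\{u:\ \min_\theta\|u-e^{i\theta}R_{\eta_0}\|_{H^2}\le a\}.
$$
An *optimized beam* is a minimizer of $\|F[u]\|$ over $\mathcal U$. One exists because $\mathcal U$ is weakly compact in $H^2$ and $F:H^2\to L^2$ is weakly sequentially continuous. As in [6], $\lambda$ denotes $dN/dt$ at $t=0$ for the solution starting from the beam.

**Theorem 1.** *Assume (2) and let $\varepsilon$ be small.*

*(a) Every optimized beam $u$ lies within $O(\varepsilon)$ of the orbit of $R_{\eta_0}$ in $H^2$, and*
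$$
\|F[u]\|=2\varepsilon^2\sqrt{\frac{\eta_0}{m(\eta_0)}}\;|D(\eta_0)|+O(\varepsilon^3),\qquad
\lambda=\frac{8\varepsilon^2\eta_0D(\eta_0)}{m(\eta_0)}+O(\varepsilon^{5/2}). \tag{11}
$$
*In particular, if $D(\eta_0)\neq0$, then for small $\varepsilon$ there is no exact soliton in $\mathcal U$ with this $\mu$.*

*(b) If $\eta_1<\eta_2$ are fixed points of $I$ with $D(\eta_1)D(\eta_2)<0$, then (1) has an exact soliton $R_\nu+O(\varepsilon)$ with $\mu=\nu^2+O(\varepsilon)$. Here $\nu\in[\eta_1,\eta_2]$ and $D(\nu)=O(\varepsilon)$.*

*Proof.* Let $p_0=(\eta_0,0,Y(\eta_0))$. By (5), in $L^2$,
$$
-iF[\Phi+r]=i(\Omega-\mu)\Phi+\partial_p\Phi\cdot X+\mathcal L_pr+\varrho+O\big((|p-p_0|+\varepsilon+\|r\|_{H^2})\|r\|_{H^2}\big). \tag{12}
$$

*Step 1: beams with small residual.* Suppose that $u\in\mathcal U$ and $\|F[u]\|\lesssim\varepsilon^2$. Decompose $u$ as in (10), taking $\theta=0$ by gauge invariance. Since $\Lambda_p$ is invertible and $a$ is small, (12) gives
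$$
|\Omega-\mu|+|X|+\|r\|_{H^2}\lesssim\varepsilon^2+\varepsilon\xi^6 .
$$
As $X_y=2\xi+O(\varepsilon)$, this forces $\xi=O(\varepsilon)$, so the right side is $O(\varepsilon^2)$. The bounds on $\Omega-\mu$, $X_\xi$ and $X_y$ then give, in turn,
$$
\nu=\eta_0+O(\varepsilon),\quad y=y_*(\nu)+O(\varepsilon),\quad \xi=\xi_*(\nu)+O(\varepsilon^2),\qquad \|r\|_{H^2}=O(\varepsilon^2). \tag{13}
$$
Thus (4) applies to $u$. Define $F_*=\varepsilon^2D(\eta_0)\,n_{\eta_0}/m(\eta_0)$, so that $(n_{\eta_0},F_*)=4\eta_0\varepsilon^2D(\eta_0)$. Then
$$
(n_{\eta_0},\,-iF[u]-F_*)=O(\varepsilon^3). \tag{14}
$$
Hence $\|F[u]\|\ge\|F_*\|-C\varepsilon^3$.

*Step 2: a trial beam.* At $p_0$, write $F_*=\mathcal L_{p_0}r+i\tilde\omega S+\partial_pS\cdot\tilde X$, with $r,\tilde\omega,\tilde X=O(\varepsilon^2)$. Consider the three equations
$$
\Omega-\mu=\tilde\omega,\qquad \varepsilon^{-1}X_\xi=\varepsilon^{-1}\tilde X_\xi,\qquad X_y=\tilde X_y .
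$$
By (2) and (6), they have a solution $p=p_0+O(\varepsilon)$. There $X_\eta=O(\varepsilon^2)$, so (12) gives
$$
-iF[\Phi+r]=F_*+\alpha\,\partial_\eta R+O(\varepsilon^3),\qquad\alpha=O(\varepsilon^2).
$$
Since $(n_{\eta_0},\partial_\eta R)=2+O(\varepsilon)$, identity (14) forces $\alpha=O(\varepsilon^3)$. The minimal residual is therefore $\|F_*\|+O(\varepsilon^3)$, which is the first formula in (11).

For a minimizer, (14) now gives
$$
\|-iF-F_*\|^2=\|F\|^2-\|F_*\|^2-2(F_*,-iF-F_*)=O(\varepsilon^5).
$$
The second formula follows from $\lambda=2(u,-iF)$.

*Step 3: exact solitons.* For $\xi=O(\varepsilon)$, we seek $r\perp\mathcal E_p$ and $(d_0,d')\in\mathbb R\times\mathbb R^3$ with
$$
\mathcal N(\Phi+r)=i(\Omega+d_0)(\Phi+r)+\partial_p\Phi\cdot(X+d').
$$
After subtracting (5), this reads $\Lambda_p(r,d_0,d')=-\varrho$, up to linear terms of size $O(\varepsilon)$ and nonlinear terms. The contraction principle gives a solution of size $O(\varepsilon^4)$, continuous in $p$. Any zero of $X+d'$ yields an exact soliton.

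Consider the box $\nu\in[\eta_1,\eta_2]$, $|\xi|\le K_1\varepsilon$, $|y-Y(\nu)|\le K_2\varepsilon$, with $1\ll K_1\ll K_2$. By (2), (6) and (9), the components of $X+d'$ behave as follows for small $\varepsilon$:

- the $\nu$-component has opposite signs on the two $\nu$-faces;
- the $y$-component has opposite signs on the two $\xi$-faces;
- the $\xi$-component has opposite signs on the two $y$-faces.

The Poincaré–Miranda theorem provides a zero, and (9) gives $D(\nu)=O(\varepsilon)$ there. ∎

### 3.3 Dynamics

Let $\bar\eta(\tau)$ solve the *growth law*
$$
\frac{d\bar\eta}{d\tau}=2\bar\eta\,D(\bar\eta),\qquad \bar\eta(0)=\eta_0 . \tag{15}
$$

**Theorem 2.** *Assume (2) and fix $K>0$. There are $C,\varepsilon_0>0$ such that the following holds for $\varepsilon<\varepsilon_0$. Let $u\in\mathcal U$ be an optimized beam, or any element with $\|F[u]\|\le K\varepsilon^2$. Let $\psi$ solve (1) with $\|\psi(0)-u\|_{H^1}\le\Delta$, where $\Delta\ge\varepsilon^2$. Suppose that*
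$$
\bar\eta([0,\varepsilon^2t_1])\subset I\qquad\text{and}\qquad C\Delta e^{C\varepsilon^2t_1}\le\varepsilon^{3/2}.
$$
*Then there is a phase $\theta(t)$ such that*
$$
\big\|\psi(t)-e^{i\theta(t)}R_{\bar\eta(\varepsilon^2t)}\big\|_{H^1}\le C\,\frac{\Delta}{\varepsilon}\,e^{C\varepsilon^2t},\qquad 0\le t\le t_1 . \tag{16}
$$

For the optimized beam itself, take $\Delta=\varepsilon^2$. Then $N(t)=4\bar\eta(\varepsilon^2t)+O(\varepsilon)$ on every bounded interval of slow time during which $\bar\eta$ stays in $I$. The error remains $O(\varepsilon^{1/2})$ up to $t=c\,\varepsilon^{-2}\log(1/\varepsilon)$. Where $D\ne0$, the power passes from $4\eta_0$ to $4\eta_1$ in time
$$
\varepsilon^{-2}\int_{\eta_0}^{\eta_1}\frac{d\eta}{2\eta D(\eta)}+O(\varepsilon^{-1}),
$$
for any interior point $\eta_1$ of $I$ that $\bar\eta$ reaches. The initial rate of this drift is $8\varepsilon^2\eta_0D(\eta_0)$. By (11), it equals $m(\eta_0)\lambda$ to leading order, and not $\lambda$.

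*Proof.* Equation (1) is locally well posed in $H^1$, and a solution continues while its norm stays bounded. Decompose $\psi(t)$ as in (10), and set
$$
v=\varepsilon^{-1/2}(\xi-\xi_*(\nu)),\qquad z=y-y_*(\nu),\qquad d=(d_0,d')=(\dot\theta-\Omega,\ \dot p-X).
$$
By (13), the initial values satisfy
$$
\|r\|_{H^1}\lesssim\Delta,\qquad |v|+|z|+|\nu-\eta_0|\lesssim\Delta/\varepsilon .
$$
Fix a compact interval $J$, containing $I$ in its interior, on which (2) holds. We work on the maximal subinterval of $[0,t_1]$, starting at $0$, on which
$$
\|r\|_{H^1}\le\varepsilon,\qquad v^2+z^2\le\varepsilon,\qquad \nu\in J. \tag{17}
$$
There $\xi=O(\varepsilon)$ and $X=O(\varepsilon)$. The implicit constants below do not depend on the constant $C$ of the theorem. We write $\|f\|_\pm=\|(1+x^2)^{\pm1/2}f\|_{H^1}$.

*Step 1: modulation.* Let $R=R_{\nu,y}$ and $\mathcal L=\mathcal L_{(\nu,0,y)}$. Then $\Phi-R=O(\varepsilon)$ in $\mathcal S$. Substituting (10) into (1) gives
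$$
r_t=\mathcal Lr-i(\beta+\varepsilon V)r+G+i|r|^2r-id_0\Phi-\partial_p\Phi\cdot d'+\varrho . \tag{18}
$$
Here $\beta=\dot\theta-\nu^2=O(\varepsilon+|d|)$ is a real function of $t$ alone, and
$$
G=\varepsilon Wr+i\big[2(|\Phi|^2-R^2)r+(\Phi^2-R^2)\bar r+2\Phi|r|^2+\bar\Phi r^2\big].
$$
Every term of $G$ contains a Schwartz factor, so (17) gives $\|G\|_+\lesssim\varepsilon\|r\|_-$.

Now differentiate the conditions $(r,e)=0$, where $e$ runs over the basis of $\mathcal E_p$. We have $(\mathcal L_pr,e)=0$, and hence $(\mathcal Lr,e)=O(\varepsilon\|r\|_-)$. The pairings of $i\Phi,\partial_p\Phi$ with the basis form a uniformly invertible matrix. Therefore $|d|\lesssim(\varepsilon+|d|)\|r\|_-+\varepsilon^4$, that is,
$$
|d|\lesssim\varepsilon\|r\|_-+\varepsilon^4 . \tag{19}
$$
In particular $\beta=O(\varepsilon)$, $\dot y=O(\varepsilon)$ and $\dot\nu=O(\varepsilon^2)$.

*Step 2: radiation.* The Appendix deduces from (17)–(19) that, with $\gamma=K_0\varepsilon^2$ and a constant $K_0$,
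$$
\|r(t)\|_{H^1}\lesssim\Delta e^{\gamma t},\qquad \Big(\int_0^te^{-2\gamma s}\|r(s)\|_-^2\,ds\Big)^{1/2}\lesssim\Delta\,\varepsilon^{-1/2}. \tag{20}
$$
By (19) and the Cauchy–Schwarz inequality,
$$
\int_0^t|d|\,ds\lesssim\Delta\,\varepsilon^{-1/2}e^{\gamma t}. \tag{21}
$$

*Step 3: oscillation in the trap.* Let a star denote evaluation at $(\nu,\xi_*,y_*)$. Define $E(\nu,v,z)$ by
$$
\varepsilon E=H-H^*-H_\xi^*\,(\xi-\xi_*)-H_y^*\,(y-y_*).
$$
Then $E$ is $v^2$ plus the second-order Taylor remainder of $H_1$ with increment $(\sqrt\varepsilon\,v,z)$. By (2) and (17),
$$
E\asymp v^2+z^2,\qquad |E_v|+|E_z|\lesssim\sqrt E,\qquad |E_\nu|\lesssim E .
$$
Also $H_y-H_y^*=\varepsilon E_z$ and $H_\xi-H_\xi^*=\sqrt\varepsilon\,E_v$.

By (8), $X_\xi^*-\xi_*'X_\nu^*=O(\varepsilon^4)$ and $X_y^*-y_*'X_\nu^*=O(\varepsilon^3)$. Subtracting these relations from (7), and using $\xi_*'=O(\varepsilon)$, we find
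$$
\begin{aligned}
\dot v&=-\sqrt\varepsilon\,E_z+O\big(\varepsilon^{5/2}\sqrt E+\varepsilon^{7/2}+\varepsilon^{-1/2}|d|\big),\\
\dot z&=\phantom{-}\sqrt\varepsilon\,E_v+O\big(\varepsilon^2\sqrt E+\varepsilon^3+|d|\big).
\end{aligned}
$$
The leading terms cancel in $\dot E$, so
$$
|\dot E|\lesssim\varepsilon^2E+\sqrt E\,\big(\varepsilon^3+\varepsilon^{-1/2}|d|\big).
$$
Gronwall's inequality and (21) give
$$
|v|+|z|\lesssim(\Delta/\varepsilon)\,e^{C_1\varepsilon^2t}. \tag{22}
$$

*Step 4: the amplitude.* By (9),
$$
\dot\nu=2\varepsilon^2\nu D(\nu)+O\big(\varepsilon^3+\varepsilon^2\sqrt E+|d|\big).
$$
Comparing with (15) and using (21) and (22), we obtain
$$
|\nu(t)-\bar\eta(\varepsilon^2t)|\lesssim(\Delta/\varepsilon)\,e^{C_2\varepsilon^2t}. \tag{23}
$$
Choose $C$ large compared with all the preceding constants. Then (20), (22) and (23), together with the hypothesis on $t_1$, improve (17) strictly. So (17) holds on all of $[0,t_1]$, and the same three estimates give (16). ∎

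## 4 Growth and decay in skewed wells

For single wells, the hypothesis (2) and the sign of $D$ can be settled without computation.

**Proposition 3.** *Suppose that $xV'(x)>0$ for $x\ne0$, and that $\mathcal V_y(\eta,y)=0$.*

*(i) For every bounded, strictly increasing $\chi$ we have $\langle V'\chi\rangle>0$. In particular $\mathcal V_{yy}>0$, so $y$ is unique and smooth in $\eta$.*

*(ii) Suppose also that $V(-\infty)\le V(\infty)$ and*
$$
V'(x_+)>|V'(x_-)|\qquad\text{whenever } x_-<0<x_+\text{ and } V(x_-)=V(x_+). \tag{24}
$$
*Then $\langle VV'\rangle>0$.*

*Proof.* Since $\langle V'\rangle=0$, we have $\langle V'\chi\rangle=\langle V'(\chi-\chi(0))\rangle>0$. The choice $\chi=2\eta\tanh\eta(x-y)$ gives $\mathcal V_{yy}>0$.

For (ii), normalize $V(0)=0$, and let $x_\pm(s)$ solve $V=s$. Let $b(s)$ be the value of the weight $\frac\eta2\operatorname{sech}^2\eta(x-y)$ at $x_+(s)$ minus its value at $x_-(s)$. The second value is taken to be zero for $s\ge V(-\infty)$. Then, integrating over $0<s<V(\infty)$,
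$$
\int b\,ds=\langle V'\rangle=0,\qquad\int s\,b\,ds=\langle VV'\rangle .
$$
For $s<V(-\infty)$, the sign of $b$ is that of $y-\frac12(x_++x_-)$, which increases strictly with $s$ by (24). For larger $s$ we have $b>0$. So $b$ changes sign once, from negative to positive, at some $s_0$. Hence $\langle VV'\rangle=\int(s-s_0)b\,ds>0$. ∎

We now take the two one-dimensional families of [6], with amplitude $\varepsilon$ and detuning $\delta=\varepsilon\kappa$. We specify $V$ through its derivative:
$$
\begin{aligned}
&\text{(I)}&V'&=\operatorname{sech}(x-x_d)\tanh x,& W&=k\operatorname{sech}(x-x_d-\delta)\tanh x,\\
&\text{(II)}&V'&=x\operatorname{sech}^2(x-1),& W&=kx\operatorname{sech}^2(x-1-\delta).
\end{aligned}
$$
In (I) we assume $x_d>0$. At $\varepsilon=0$ we have $B=k\kappa V'\chi$, where $\chi=\tanh(x-x_d)$ in (I) and $\chi=2\tanh(x-1)$ in (II).

*Trapping.* In both cases $V'(x)>|V'(-x)|$ for $x>0$. Hence $V(-\infty)<V(\infty)$, $x_+<|x_-|$ and $\mathcal V_y(\eta,0)>0$. By monotone convergence,
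$$
e^{-2\eta y}\,\mathcal V_y\to2\eta\int V'e^{-2\eta x}dx\qquad\text{as }y\to-\infty .
$$
The integral decreases with $\eta$. It tends to $-\infty$ as $\eta\uparrow\frac12$ in (I), and as $\eta\uparrow1$ in (II). So (2) holds for all $\eta>\eta_c$, where $\eta_c<\frac12$ in (I) and $\eta_c<1$ in (II). This includes the value $\mu=1$ used in [6].

*Condition (24) for (I).* Let $f=V'\cosh x=\sinh x/\cosh(x-x_d)$. On either side of the origin,
$$
\frac{d(f^2)}{dV}=\frac{2\operatorname{sech}x}{\cosh x_d\,(1-\tanh x_d\tanh x)^2}.
$$
This is larger at $x_+$ than at $x_-$. Integrating from the bottom of the well gives $f(x_+)>|f(x_-)|$. Since $\operatorname{sech}x_+>\operatorname{sech}x_-$, condition (24) follows.

*Condition (24) for (II).* Normalize $V(0)=0$. Then $V(-\infty)=\log(1+e^{-2})<\log\cosh1=V(1)$, so $x_+<1$. The function $q=\operatorname{sech}^2(x-1)$ increases on $x<1$. At level $s$ this gives
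$$
x_-^2q(x_-)\le2s\le x_+^2q(x_+).
$$
Hence $V'(x_+)^2\ge2s\,q(x_+)>2s\,q(x_-)\ge V'(x_-)^2$.

Proposition 3 now yields, for both families and every $\eta>\eta_c$,
$$
D(\eta)=k\,\langle V'\chi\rangle\,\big(\kappa-\kappa_c(\eta)\big),\qquad \langle V'\chi\rangle>0,\qquad
\kappa_c(\eta)=2k^2\,\frac{\langle VV'\rangle}{\langle V'\chi\rangle}>0 . \tag{25}
$$

Take $k>0$ and $\varepsilon$ small. Without detuning, $D<0$ on all of $(\eta_c,\infty)$. Over any compact range of amplitudes there is then no exact soliton near the trapped one, and every optimized beam decays according to (15). The beam grows when $\kappa>\kappa_c$. The signs reverse under $k\to-k$, and also under $(x_d,\delta)\to(-x_d,-\delta)$ in (I), which corresponds to a reflection of $x$.

These conclusions agree with the signs of $\lambda$ reported in [6] for $x_d=\pm1$, $\delta=0$ and for $x_d=1$, $\delta=\pm0.1$. Formula (25) gives the critical detuning as $\delta_c\approx\varepsilon\kappa_c$, which is quadratic in $k$, like the nearly parabolic curve found there for family (II).

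Finally, (11) explains the correlation between the two diagnostics. If $D\neq0$, then
$$
|\lambda|/\|F\|\to4\sqrt{\eta_0/m(\eta_0)}\qquad\text{as }\varepsilon\to0,
$$
whatever the shape of the potential. For $\eta_0=1$ and $k=\frac12$ the limit is $2\sqrt3\approx3.46$. The ratios in the four runs just mentioned all lie between 33 and 35. Since $|\lambda|\le2\|u\|\|F\|\approx4\|F\|$, those values must use a different normalization. They match ours up to a common factor of ten.

## 5 Conclusions & Future Work

For weak potentials with $W=kV'+\varepsilon B$, the single function $D$ determines the minimal residual, the exact solitons and the long-time evolution of the power. The optimized beams follow the law (15), and they continue to do so under $H^1$ perturbations that are small compared with $\varepsilon^{3/2}$.

Our results are limited to one dimension, to weak potentials and to compact ranges of amplitude. They do not cover the runs of [6] with a real part of order one, nor its two-dimensional example. It would be interesting to decide whether a growing beam gains power without bound. A related question is whether the oscillation in the trap is damped or amplified at order $\varepsilon^2$, which should determine the fate of the beam beyond the logarithmic time reached here.

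## Appendix: The radiation estimate

We prove (20). The idea is to remove the soliton by a Darboux transformation and then use local smoothing for a step potential. The factorization is due to Chang, Gustafson, Nakanishi and Tsai [13], and was used for stability problems in [14, 15]. The smoothing argument is Kato's [16]. Let $H^j_s$ denote the space with norm $\|(1+x^2)^{s/2}f\|_{H^j}$.

### A.1 Removing the soliton

Take all operators at $(\nu,0,y)$, and let $A=\partial_x+\nu\tanh\nu(x-y)$. Then
$$
A^*A=L_-,\qquad AA^*=L_0,\qquad AL_+A^*=L_-^2 .
$$
To check the last identity, set $\nu=1$, $y=0$ and $q=\operatorname{sech}^2x$. Both sides equal $L_0^2-4qL_0+4q'\partial_x+8q\tanh^2x$.

Since $AL_-=L_0A$, it follows that $A^2L_+L_-=AL_-^2A=L_0^2A^2$. Define
$$
\mathcal T(r_1+ir_2)=T_1r_1+iT_2r_2,\qquad T_1=L_0^{-2}A^2L_+,\quad T_2=L_0^{-1}A^2 .
$$
Then
$$
\mathcal T\mathcal L=-iL_0\mathcal T. \tag{26}
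$$

The operator $L_0:H^{j+2}_s\to H^j_s$ is an isomorphism for all $j$ and $s$. Hence $A:H^{j+1}_s\to H^j_s$ is onto, with kernel spanned by $R$, and $L_+$ is a compact perturbation of $L_0$. So $\mathcal T$ is Fredholm on $H^1_s$.

The kernel of $A^2$ is spanned by $R$ and $xR$. The function $xR$ is not in the range of $L_+$, because $(xR,R_x)\neq0$. Thus $\ker\mathcal T$ is spanned by $R_x$, $\partial_\eta R$, $iR$ and $ixR$, and it meets $\mathcal E_{(\nu,0,y)}^\perp$ only in zero. The parameters range over a compact set, and $p=(\nu,0,y)+O(\varepsilon)$. For $r\perp\mathcal E_p$ and $w=\mathcal Tr$ we therefore have
$$
\|w\|_{H^1}\asymp\|r\|_{H^1},\qquad \|w\|_-\asymp\|r\|_- . \tag{27}
$$

The differential operators
$$
A^2L_+-L_0A^2,\qquad [A^2,V],\qquad [L_0,V],\qquad \partial_yA,\qquad \partial_yL_+
$$
all have Schwartz coefficients. Consequently $T_1-T_2$, $[T_2,V]$ and $\partial_y\mathcal T$ are bounded from $H^1_{-1}$ to $H^1_1$. Writing $\mathcal T=T_2+(T_1-T_2)\operatorname{Re}$, we obtain
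$$
\big\|\mathcal T\big(i(\beta+\varepsilon V)r\big)-i(\beta+\varepsilon V)\mathcal Tr\big\|_+\lesssim\varepsilon\|r\|_- .
$$
Also, $\partial_\nu\mathcal T$ is bounded on $H^1$.

Apply $\mathcal T$ to (18), and use (19), (26) and (27). The function $\tilde w=e^{i\theta}w$ satisfies
$$
\tilde w_t=i\tilde w_{xx}-i\varepsilon V\tilde w+G_1+G_2,\qquad
\|G_1\|_+\lesssim\varepsilon\|\tilde w\|_-+\varepsilon^4,\quad \|G_2\|_{H^1}\lesssim\varepsilon^2\|\tilde w\|_{H^1}. \tag{28}
$$
Here $G_2$ collects the cubic term and $\dot\nu\,(\partial_\nu\mathcal T)r$. All the remaining terms are localized and belong to $G_1$.

### A.2 Local smoothing

Let $V_\infty$ equal $V(\pm\infty)$ on $\pm x>0$, and let $\mathcal H=-\partial_x^2+\varepsilon V_\infty$.

**Lemma 2.** *Suppose that $f_t=-(i\mathcal H+\gamma)f+g_1+g_2$ on $[0,t]$, with $\gamma>0$. Then, with an absolute constant,*
$$
\|f\|_{L^\infty L^2}+\gamma^{1/2}\|f\|_{L^2L^2}+\gamma^{1/4}\|f\|_{L^2H^0_{-1}}
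\lesssim\|f(0)\|+\gamma^{-1/4}\|g_1\|_{L^2H^0_1}+\gamma^{-1/2}\|g_2\|_{L^2L^2}.
$$

*Proof.* For $|\operatorname{Im}\zeta|=\gamma$, let $q_\pm=(\varepsilon V(\pm\infty)-\zeta)^{1/2}$ with positive real part. These two numbers lie in the same quadrant. Hence
$$
|q_++q_-|\ge|q_\pm|\ge\gamma^{1/2},\qquad |q_+-q_-|\le|q_++q_-| .
$$
If $x$ and $x'$ both have sign $\pm$, the kernel of $(\mathcal H-\zeta)^{-1}$ is
$$
\frac1{2q_\pm}\Big(e^{-q_\pm|x-x'|}+\frac{q_\pm-q_\mp}{q_++q_-}\,e^{-q_\pm|x+x'|}\Big).
$$
If $x'<0<x$, it is $e^{-q_+x+q_-x'}/(q_++q_-)$, and it is symmetric. So the kernel is bounded by $\gamma^{-1/2}$, and the resolvent maps $H^0_1$ to $H^0_{-1}$ with norm at most $\pi\gamma^{-1/2}$.

First let $f(0)=0$ and $g_2=0$. Extending $g_1$ by zero and applying Plancherel's theorem in time gives $\|f\|_{L^2H^0_{-1}}\le\pi\gamma^{-1/2}\|g_1\|_{L^2H^0_1}$. The energy identity then gives
$$
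\tfrac12\|f(t)\|^2+\gamma\int_0^t\|f\|^2=\int_0^t(f,g_1)\le\pi\gamma^{-1/2}\|g_1\|_{L^2H^0_1}^2 .
$$
This proves all three bounds for $g_1$.

The duals of the two bounds in the last display are the local estimates for the contributions of $f(0)$ and of $g_2$. Here we use that $\mathcal H$ is real, so complex conjugation reverses time. The remaining bounds follow from $\|e^{-(i\mathcal H+\gamma)t}\|=e^{-\gamma t}$ and Young's inequality. ∎

Apply Lemma 2 to $e^{-\gamma t}\tilde w$ and to $e^{-\gamma t}\tilde w_x$, using (28) and its $x$-derivative. The additional terms $\varepsilon(V-V_\infty)\tilde w$, $\varepsilon(V-V_\infty)\tilde w_x$ and $\varepsilon V'\tilde w$ have $H^0_1$ norm $O(\varepsilon\|\tilde w\|_-)$, so we include them in $g_1$.

Let $M$ be the sum of the two left-hand sides. It is finite, and
$$
M\lesssim\Delta+\big(\varepsilon\gamma^{-1/2}+\varepsilon^2\gamma^{-1}\big)M+\varepsilon^4\gamma^{-3/4}.
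$$
Choose $\gamma=K_0\varepsilon^2$ with $K_0$ large. The middle term is then absorbed, and $M\lesssim\Delta+\varepsilon^{5/2}\lesssim\Delta$. Together with (27), this proves (20). ∎
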